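\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lev}{lev}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Intersection theorems for permutations with arbitrary forbidden cycle-types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\C\subset S_n$ be a union of conjugacy classes. A family $\A\subset S_n$ is \textit{$\C$-avoiding} if $\sigma^{-1}\tau\notin\C$ for all $\sigma,\tau\in\A$. The $t$-intersection problem, its setwise version and the forbidden intersection problem all ask for the largest $\C$-avoiding families, for particular choices of $\C$. We treat general $\C$. Suppose that the largest number of fixed points of an even element of $\C$ is $t-1$, and that every element of $\C$ has at most $n^{c}$ fixed points and a cycle of length at least $L(t)$; here $c>0$ is an absolute constant. We prove that, for $n$ sufficiently large depending on $t$, every largest $\C$-avoiding family is a junta: membership depends only on the sign of a permutation and on boundedly many events $\sigma(i)=j$. Its size is $(\kappa/2+O_t(1/n))(n-t)!$, where the integer $\kappa$ is the solution of a finite problem, and there is a corresponding stability theorem. These results follow from an approximation theorem which allows $t$ to grow like a power of $n$. As applications, we characterize the sets $\C$ as above for which the $t$-cosets of $A_n$ are extremal, reduce the Erd\H{o}s--Ko--Rado problem for tabloids of shape $(n-t,\mu)$ to the same problem in $S_t$, and determine the largest subsets of diameter less than $n-t$ in the transposition graph for $2\le t\le n^c/2$.
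\end{abstract}

\section{Introduction}

Two permutations $\sigma,\tau$ of $[n]=\{1,\ldots,n\}$ agree at $i$ precisely when $\sigma^{-1}\tau$ fixes $i$. A family $\A\subset S_n$ is \textit{$t$-intersecting} if every such quotient has at least $t$ fixed points. The natural examples are the \textit{$t$-cosets}, which prescribe the images of $t$ points. Ellis, Friedgut and Pilpel \cite{EFP} proved the conjecture of Deza and Frankl \cite{DF} that $|\A|\le(n-t)!$ when $n$ is large in terms of $t$. Ellis \cite{E1} proved stability: a $t$-intersecting family of size $\Omega((n-t)!)$ lies in a $t$-coset, apart from $O((n-t-1)!)$ of its members. He also found the largest families not contained in a $t$-coset, and did the same in the alternating group. The range of $t$ was then extended in a series of papers including \cite{EL,KZ,KLMS}. Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS} have now solved the $t$-intersection problem for all $t$, once $n$ exceeds an absolute constant.

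This is one instance of a general question. Call $\C\subset S_n$ \textit{normal} if it is a union of conjugacy classes, and call $\A$ \textit{$\C$-avoiding} if $\sigma^{-1}\tau\notin\C$ for all $\sigma,\tau\in\A$. These are the independent sets of the Cayley graph generated by $\C$. What are the largest $\C$-avoiding families? The setwise intersection problem \cite{E2} and the forbidden intersection problem \cite{E3,EL,KZ,KLS2} have this form. So do the Erd\H{o}s--Ko--Rado problem for any action of $S_n$, and the isodiametric problem for any bi-invariant metric. Exact answers have been obtained one problem at a time. For general conjugacy classes, Keller, Lifshitz and Sheinfeld \cite{KLS1} obtained upper bounds by combining hypercontractivity with character estimates, but we know of no general exact result. In this paper we prove one.

We first describe the extremal families. A \textit{matching} is a set $M\subset[n]\times[n]$ of pairs with distinct first coordinates (\textit{rows}) and distinct second coordinates (\textit{columns}). We regard it as a partial injection, so that a permutation is a matching of size $n$. For $\epsilon=\pm1$, put
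\[S(M)=\{\sigma\in S_n:\ M\subset\sigma\},\qquad S(M,\epsilon)=\{\sigma\in S(M):\ \sgn\sigma=\epsilon\}.\]
We call $(M,\epsilon)$ a \textit{signed matching} of size $|M|$. Let $\cyc(M,M')$ be the multiset of lengths of the cycles of the partial map $M^{-1}M'$. If $\sigma\in S(M)$ and $\tau\in S(M')$, then the cycle-type of $\sigma^{-1}\tau$ contains $\cyc(M,M')$ as a sub-multiset.

\begin{definition}
Signed matchings $(M,\epsilon)$ and $(M',\epsilon')$ {\em clash} if $\cyc(M,M')$ is contained in the cycle-type of an element of $\C$ with sign $\epsilon\epsilon'$. A {\em kernel} is a set $\K$ of signed matchings, no two of which (equal or not) clash. We write $\langle\K\rangle=\bigcup_{(M,\epsilon)\in\K}S(M,\epsilon)$.
\end{definition}

If $\K$ is a kernel, then $\langle\K\rangle$ is $\C$-avoiding. Our results say that there is essentially no other way to construct large $\C$-avoiding families. Throughout, $c=1/2000$; we have not tried to optimize this.

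\begin{definition}
A normal set $\C\subset S_n$ is {\em $L$-admissible} if each of its elements has at most $n^c$ fixed points and a cycle of length at least $L$.
\end{definition}

We first prove an approximation result (Theorem \ref{thm:approx}). If $q\le n^c$ and $\C$ is $30000q$-admissible, then every $\C$-avoiding family is contained, apart from at most $n^{-q}n!$ permutations, in $\langle\K\rangle$ for a kernel $\K$ whose members have size $O(q)$.

We then deduce a stability theorem and an exact theorem (Theorems \ref{thm:rough} and \ref{thm:exact}). Let $t-1$ be the largest number of fixed points of an even element of $\C$, and let $\kappa$ be the largest number of signed matchings of size $t$ that form a kernel. Suppose that $\C$ is $L(t)$-admissible and $n$ is large in terms of $t$. Then the maximum size of a $\C$-avoiding family is
\[(\kappa/2+O_t(1/n))\,(n-t)!,\]
and \textit{every} family of maximum size equals $\langle\K\rangle$ for a kernel $\K$ using at most $t\kappa$ rows and $t\kappa$ columns. The problem is thus reduced exactly to a finite one, which involves only the signs and the short cycles of the forbidden permutations. If $\C$ has no even element the maximum size is simply $n!/2$, as the Cayley graph is regular and bipartite.

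The long cycle is a mild requirement. For fixed $t$ it excludes only polynomially many conjugacy classes, and these can often be discarded from $\C$ without changing the answer. It cannot simply be omitted, as we show at the end of Section \ref{sec:stability}.

The extremal theorems of \cite{EFP,E2,E3} and the rough stability theorem of \cite{E1} are special cases. For particular $\C$, such as that of the $t$-intersection problem, much larger ranges of $t$ are known, and we do not improve on them. In Section \ref{sec:applications} we give applications to other $\C$. For example, forbidding \textit{one} suitable conjugacy class already forces the Deza--Frankl bound. Also, when $n-t$ is even and $t\le n^c/2$, the bound $(n-t)!$ still holds if we ask only that each quotient has more than $t$ \textit{cycles}.

The idea of approximating by a junta which itself satisfies the constraint is due to Dinur and Friedgut \cite{DinF}, and in $S_n$ to Ellis and Lifshitz \cite{EL}. Our decomposition into pseudorandom pieces, and the simplification of the kernel, follow the spread approximation method of Kupavskii and Zakharov \cite{KZ}. The use of the level-$d$ inequality of Keevash and Lifshitz \cite{KL} together with character bounds follows \cite{KLS1}, and a repeated restoration of pseudorandomness appears in \cite{KLS2}. The new difficulty is to realize a prescribed cycle-type between two pieces lying in \textit{different} cosets. The relevant convolution operator is then not central, so its norm is not given by a character. Lemma \ref{lem:norm} bounds this norm.

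\section{Background}

We use the uniform probability measure on $S_N$, and the corresponding inner product and norm. For $\A\subset S_n$, write $\mu_M(\A)=|\A\cap S(M)|/|S(M)|$. A non-empty family $\A\subset S(M)$ is \textit{$r$-global in $S(M)$} if
\[\mu_{M'}(\A)\le r^{|M'\setminus M|}\mu_M(\A)\quad\text{for all matchings }M'\supset M.\]
We call $\mu_M(\A)$ its \textit{density}. When $M=\emptyset$ we just say $r$-global. We will often use the following immediate fact:
\begin{equation}\label{eq:local}
\begin{array}{c}
\cyc(M,M')=\cyc(M',M)\text{ depends only on $M'$ and on those pairs}\\
\text{of $M$ whose row and column are both used by $M'$.}
\end{array}
\end{equation}
A \textit{sunflower} is a family of distinct sets whose pairwise intersections all equal one set, the \textit{core}. By the Erd\H{o}s--Rado lemma \cite{ER}, a family of $j$-sets containing no sunflower with $p+1$ members has size at most $j!\,p^j$.

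\subsection*{Background on the representation theory of $S_N$}

We refer to \cite{Sagan} for the standard facts. For a partition $\lambda$ of $N$, let $\rho_\lambda$ be the corresponding irreducible unitary representation, $\chi_\lambda$ its character and $f^\lambda$ its dimension. Let $\lambda'$ be the transposed partition, and define the \textit{level} of $\lambda$ by
\[\lev(\lambda)=\min(N-\lambda_1,\,N-\lambda'_1).\]
Then $f^\lambda\le N^{\lev(\lambda)}$. For a function $g$ on $S_N$, let $g_\lambda$ be its projection onto the $\lambda$-isotypic subspace, and put $g^{=d}=\sum_{\lambda_1=N-d}g_\lambda$. Plancherel's formula gives $\|g_\lambda\|\le f^\lambda\,\E|g|$. If $g$ is supported on permutations of one sign, then $\|g_{\lambda'}\|=\|g_\lambda\|$.

If $\pi$ is a random permutation, the operator $Tg(\sigma)=\E_\pi\, g(\sigma\pi)$ preserves each isotypic subspace. Its norm on the $\lambda$-isotypic subspace is the operator norm $\|\E\rho_\lambda(\pi)\|$.

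We need two substantial results. The first is a case of the bound $|\chi_\lambda(\sigma)|\le (f^\lambda)^{1-\log(N/m)/(2\log N)+o(1)}$ of Larsen and Shalev, valid when $\sigma$ has at most $m\ge1$ fixed points.

\begin{theorem}[\cite{LS}]\label{thm:LS}
If $N$ is sufficiently large and $\sigma\in S_N$ has at most $\sqrt N$ fixed points, then $|\chi_\lambda(\sigma)|\le(f^\lambda)^{4/5}$ for every $\lambda$.
\end{theorem}

The second is a weak form of the level-$d$ inequality of Keevash and Lifshitz.

\begin{theorem}[\cite{KL}]\label{thm:KL}
There is an absolute constant $C_0$ such that if $r\ge2$, $\A\subset S_N$ is $r$-global with density $\alpha$, and $1\le d\le10^{-5}N$, then
\[\|1_\A^{=d}\|^2\le\alpha^2\bigl(C_0r^4\log(2/\alpha)\bigr)^d.\]
\end{theorem}

In \cite{KL} this is proved, with an extra factor $d^{-d}$, for $d$ at most a constant multiple of $\log(1/\alpha)$. For larger $d$ the statement above follows from $\|1_\A\|^2=\alpha$.

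Finally, put $J=\lfloor N^{1/10}\rfloor$ and $j=\min(\lev(\lambda),J)$. Then
\begin{equation}\label{eq:dim}
f^\lambda\ge N^{2j/5}.
\end{equation}
To see this, assume by symmetry that $\lambda_1\ge\lambda_1'$, so that $\lambda_1\ge\ell:=\lceil\sqrt N\rceil$. The diagram of $\lambda$ contains a diagram with $\ell$ cells in its first row and $j$ cells below. This has at least $\binom{\ell}{j}\ge(\ell/j)^j$ standard tableaux: put $1,\ldots,j$ in the first row, and choose any $j$ of the other $\ell$ numbers to go below.

\section{Approximation by juntas}

The aim of this section is to prove the following.

\begin{theorem}\label{thm:approx}
Let $n$ be sufficiently large, let $q$ be an integer with $1\le q\le n^c$, and put $Q=2000q$. Let $\C\subset S_n$ be $15Q$-admissible. For every $\C$-avoiding family $\A$ there is a kernel $\K$, whose members have size at most $Q$, such that $|\A\setminus\langle\K\rangle|\le n^{-q}n!$.
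\end{theorem}

We will cut $\A$ into global pieces, and show that two pieces whose signed matchings clash must have a quotient in $\C$. After the matchings are contracted, this becomes a question about permutations of a given cycle-type in which certain marked points lie on a prescribed cycle. We begin with the norm estimate that this requires.

\begin{lemma}\label{lem:norm}
Let $N$ be sufficiently large, and let $X\subset[N]$ with $|X|\le N^{1/100}$. Let $\pi_1\in S_N$ have at most $N^{1/10}$ fixed points and satisfy $\pi_1(X)\cap X=\emptyset$. Let $\pi$ be the conjugate of $\pi_1$ by a uniformly random element of $H=\Sym([N]\setminus X)$. Then for every $\lambda$,
\[\|\E\rho_\lambda(\pi)\|\le N^{-\min(\lev(\lambda),J)/60}.\]
\end{lemma}

\begin{proof}
Write $X=\{x_1,\ldots,x_s\}$, $\rho=\rho_\lambda$, $W=\E\rho(\pi)$ and $j=\min(\lev(\lambda),J)$. We may assume that $j\ge1$. The operator $W$ commutes with $\rho(H)$. Let $P$ be the projection onto one of the $H$-isotypic subspaces of $\rho$, say the sum of $m$ copies of the irreducible representation indexed by $\nu\vdash N-s$. It suffices to bound $\|WP\|$, and we do so in two ways.

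On the image of $P$, Schur's lemma shows that $W$ is the tensor product of an $m\times m$ matrix and the identity of order $f^\nu$. So, if $\pi'$ is an independent copy of $\pi$,
\begin{equation}\label{eq:first}
f^\nu\|WP\|^2\le\operatorname{Tr}(W^*W)=\E\chi_\lambda(\pi^{-1}\pi').
\end{equation}

For the second bound, put $y_i=\pi^{-1}(x_i)$ and $\theta=(x_1\ y_1)\cdots(x_s\ y_s)$. The tuple $(y_1,\ldots,y_s)$ is uniformly distributed among the tuples of distinct points outside $X$. Moreover $\pi\theta\in H$, so $\rho(\pi\theta)$ commutes with $P$. For a unit vector $v$ in the image of $P$, it follows that
\[\|Wv\|^2=\|PWv\|^2\le\E\|P\rho(\pi)v\|^2=\E\|P\rho(\theta)v\|^2.\]
Now let $\gamma$ be uniform in $S_N$. By Schur's lemma, $\E\|P\rho(\gamma)v\|^2=mf^\nu/f^\lambda$. The quantity $\|P\rho(\gamma)v\|$ depends only on the tuple $(\gamma^{-1}(x_i))_i$. This tuple avoids $X$ with probability at least $1-s^2/N\ge1/2$, and conditionally on this it is distributed as $(\theta^{-1}(x_i))_i$. Hence
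\begin{equation}\label{eq:second}
\|WP\|^2\le2mf^\nu/f^\lambda.
\end{equation}
Multiplying (\ref{eq:first}) by (\ref{eq:second}) eliminates $f^\nu$:
\begin{equation}\label{eq:product}
\|WP\|^4\le2m\,\E\chi_\lambda(\pi^{-1}\pi')/f^\lambda.
\end{equation}

\noindent\textit{Claim:} With probability at least $1-e^{-\sqrt N}$, the permutation $\pi^{-1}\pi'$ has at most $\sqrt N$ fixed points.

\smallskip
\noindent\textit{Proof of Claim:} Fix $\pi$, and suppose that $\pi'$ agrees with it at more than $\sqrt N$ points. At least $\sqrt N/2$ of these points $i$ satisfy $\pi(i)\ne i$ and $i,\pi(i)\notin X$. Among them we can greedily choose $h=\lceil\sqrt N/6\rceil$ for which the sets $\{i,\pi(i)\}$ are disjoint. There are at least $(N-s-2h)^{2h}$ sequences of $h$ disjoint ordered pairs outside $X$. By symmetry they are all equally likely to be contained in $\pi'$, which contains at most $N^h$ of them. So each is contained in $\pi'$ with probability at most $(2/N)^h$. The union bound gives $\binom Nh(2/N)^h\le2^h/h!\le e^{-\sqrt N}$, proving the claim.

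\smallskip
By the claim, Theorem \ref{thm:LS} and (\ref{eq:dim}),
\[\E\chi_\lambda(\pi^{-1}\pi')/f^\lambda\le(f^\lambda)^{-1/5}+e^{-\sqrt N}\le2N^{-2j/25}.\]
By the branching rule, $m$ is the number of standard tableaux of skew shape $\lambda/\nu$. Such a tableau is determined by its entries outside the first row, and also by its entries outside the first column. Hence $m\le\max(s,1)^{\lev(\lambda)}$. Also $m\le s!$ and $s\le J$, so in all cases $m\le N^{j/100}$. Now (\ref{eq:product}) gives $\|WP\|^4\le4N^{-7j/100}\le N^{-j/15}$, as required.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $N$, $\pi_1$ and $\pi$ be as in Lemma \ref{lem:norm}. Let $\A,\B\subset S_N$ be $N^{1/900}$-global, with densities $\alpha,\beta\ge2\exp(-N^{1/900})$. Suppose that $\sgn(\sigma^{-1}\tau)=\sgn\pi_1$ for all $\sigma\in\A$ and $\tau\in\B$. Then some such quotient $\sigma^{-1}\tau$ is a possible value of $\pi$.
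\end{lemma}

\begin{proof}
Put $g=1_\A/\alpha$ and $h=1_\B/\beta$, and expand
\[\E\,g(\sigma)h(\sigma\pi)=\sum_\lambda\langle g_\lambda,Th_\lambda\rangle.\]
The trivial and sign representations contribute $1$ each. Each of $g$ and $h$ is supported on permutations of one sign. So for $1\le d\le J$, Theorem \ref{thm:KL} gives
\[\sum_{\lev(\lambda)=d}\|g_\lambda\|^2\le2\|g^{=d}\|^2\le2N^{d/150},\]
and the same holds for $h$. By Lemma \ref{lem:norm} and the Cauchy--Schwarz inequality, the total contribution of all non-zero levels has modulus at most
\[\sum_{d=1}^J2N^{d/150-d/60}+\frac{N^{-J/60}}{\sqrt{\alpha\beta}}=o(1).\]
The expectation is therefore positive.
\end{proof}

Next we describe the effect of contracting two matchings which use the same columns.

\begin{lemma}\label{lem:contract}
Let $M,M'$ be matchings of size $k$ with the same set of columns, and with row sets $R,R'$. Put $\Omega=[n]\setminus R$ and $X=R'\setminus R$. There are a bijection $\psi:\Omega\to[n]\setminus R'$ and positive integers $w_x$ $(x\in X)$, with sum at most $k$, having the following property. For $\sigma\in S(M)$ and $\tau\in S(M')$, put $\bar\sigma=\sigma|_\Omega$ and $\bar\tau=\tau\psi$. Then the cycle-type of $\sigma^{-1}\tau$ is obtained from $\bar\sigma^{-1}\bar\tau\in\Sym(\Omega)$ by adding $w_x$ to the length of the cycle containing $x$, for each $x\in X$, and then adjoining $\cyc(M,M')$.
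\end{lemma}

\begin{proof}
The map $M^{-1}M'$ is a bijection from $R'$ to $R$. It consists of cycles, and of one path starting from each $x\in X$ and ending in $R\setminus R'$. Let $\psi(x)$ be the end of this path and $w_x$ its number of steps. Let $\psi$ fix the other points of $\Omega$. Then $\sigma^{-1}\tau$ agrees with $\bar\sigma^{-1}\bar\tau$ on $\Omega\setminus X$. From $x\in X$ it follows the path to $\psi(x)$, and then moves to $\bar\sigma^{-1}\bar\tau(x)$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $n,q,Q,\C$ be as in Theorem \ref{thm:approx}, and put $r=n^{1/1000}$. Let $(M,\epsilon)$ and $(M',\epsilon')$ be signed matchings of size at most $Q$ which clash. Let $\A\subset S(M,\epsilon)$ and $\B\subset S(M',\epsilon')$ be $r$-global in $S(M)$ and $S(M')$ respectively, with densities at least $r^{-Q}$. Then $\sigma^{-1}\tau\in\C$ for some $\sigma\in\A$ and $\tau\in\B$.
\end{lemma}

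\begin{proof}
We first enlarge $M$ and $M'$ until they use the same columns, without changing $\cyc(M,M')$. Suppose that $M'$ uses a column which $M$ does not. A \textit{round} consists of the following steps.
\begin{enumerate}
\item Delete from $\A$ every permutation containing a pair, not in $M$, whose row and column are both used by $M'$. Call the result $\A^\circ$.
\item Among the extensions of $M$ whose columns are exactly those used by $M$ or $M'$, choose $M_1$ with $\mu_{M_1}(\A^\circ)\ge\mu_M(\A^\circ)$. This is possible because the corresponding cosets partition $S(M)$.
\item Choose $M_2\supset M_1$ maximizing $r^{-|M_2|}\mu_{M_2}(\A^\circ)$. Replace $M$ by $M_2$, and $\A$ by $\A^\circ\cap S(M_2)$. We say that the round has $|M_2\setminus M_1|$ \textit{extra pairs}.
\end{enumerate}
Rounds with the roles of $(M,\A)$ and $(M',\B)$ exchanged are defined in the same way. We perform rounds until the two sets of columns coincide.

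Suppose that $|M|,|M'|\le5Q$ at the start of a round. By globalness, step 1 removes a proportion at most $25Q^2r/(n-5Q)\le1/2$ of $\A$. Hence a round with $e$ extra pairs multiplies the density by at least $r^e/2$. The new family is $r$-global in its coset, by the choice of $M_2$. By step 1 and (\ref{eq:local}), $\cyc(M,M')$ is unchanged.

Two consecutive rounds without extra pairs end the process: after the first, one set of columns contains the other, and the second makes them equal. So if there have been $E$ extra pairs in total, there have been at most $2E+2$ rounds. The product of the two densities is then at least $4^{-E-1}r^{E-2Q}$. It is also at most $1$, so $E\le3Q$ when $n$ is large. The union of the two sets of columns grows only through extra pairs, so it has size at most $2Q+E\le5Q$. This justifies, by induction, our assumption on $|M|$ and $|M'|$.

The process therefore stops, with $|M|=|M'|=k\le5Q$, and with both densities at least
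\[2^{-6Q-2}r^{-Q}\ge r^{-2Q}=n^{-4q}.\]

Now apply Lemma \ref{lem:contract}. Choose a cycle-type in $\C$, of sign $\epsilon\epsilon'$, which contains $\cyc(M,M')$. It has a part $\ell\ge15Q$, which is too long to belong to $\cyc(M,M')$. Remove the parts of $\cyc(M,M')$, and replace $\ell$ by $\ell-\sum_xw_x\ge10Q\ge2|X|$. The result is a partition of $N=n-k$. Let $\pi_1\in\Sym(\Omega)$ have this cycle-type, with all the points of $X$ on the shortened cycle and no two of them consecutive.

If $\bar\sigma^{-1}\bar\tau$ is conjugate to $\pi_1$ under $\Sym(\Omega\setminus X)$, then $\sigma^{-1}\tau$ has the chosen cycle-type, and so lies in $\C$. In particular, if $\sigma\in\A$ and $\bar\tau=\bar\sigma\pi_1$, then $\sgn\tau=\epsilon'$. For fixed $\sigma$, the signs of $\tau$ and $\bar\sigma^{-1}\bar\tau$ determine each other. Hence $\sgn(\bar\sigma^{-1}\bar\tau)=\sgn\pi_1$ for all $\sigma\in\A$ and $\tau\in\B$.

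Identify both $\Omega$ and the set of unused columns with $[N]$. As $q\le n^{1/2000}$, the families $\{\bar\sigma:\sigma\in\A\}$ and $\{\bar\tau:\tau\in\B\}$ satisfy all the hypotheses of Lemma \ref{lem:mix}. That lemma provides the required pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Put $r=n^{1/1000}$, so that $r^Q=n^{2q}$. We remove pieces from $\A$ as long as more than $n^{-q}n!$ permutations remain. Choose a sign $\epsilon$ shared by at least half of the remaining permutations, and let $\B$ be the set of those with this sign. Then $\mu_\emptyset(\B)\ge r^{-Q}$. Choose $M$ maximizing $r^{-|M|}\mu_M(\B)$. We have
\[1\ge\mu_M(\B)\ge r^{|M|-Q},\]
so $|M|\le Q$, and $\B\cap S(M)$ is $r$-global in $S(M)$ with density at least $r^{-Q}$. Remove this piece, and add $(M,\epsilon)$ to $\K$.

When the process stops, $|\A\setminus\langle\K\rangle|\le n^{-q}n!$. All the pieces lie in the $\C$-avoiding family $\A$. So by Lemma \ref{lem:edge}, no two members of $\K$, equal or not, clash.
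\end{proof}

\section{Stability}\label{sec:stability}

We first simplify the kernel.

\begin{lemma}\label{lem:reduce}
The kernel in Theorem \ref{thm:approx} can be chosen so that:
\begin{enumerate}
\item[(a)] no member contains another member of the same sign;
\item[(b)] for each matching $K$, each sign $\epsilon$ and each $j\ge0$, at most $Q^{3j}$ members $(M,\epsilon)$ satisfy $M\supset K$ and $|M|=|K|+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the kernels satisfying the conclusion of the theorem, choose $\K$ minimizing $\sum_{(M,\epsilon)\in\K}(|M|+1)$. Then (a) is clear.

Suppose that $Q^2+1$ members $(M_i,\epsilon)$ form a sunflower with core $K$. Let $M'$ be any matching of size at most $Q$. At most $Q^2$ pairs have their row and column both used by $M'$, so one of the disjoint sets $M_i\setminus K$ contains no such pair. By (\ref{eq:local}), $\cyc(K,M')=\cyc(M_i,M')$ for this $i$. Hence $(K,\epsilon)$ clashes with no member of $\K$. Taking $M'=K$ now shows that it does not clash with itself. So the sunflower can be replaced by its core, contradicting minimality. Therefore (b) follows from the Erd\H{o}s--Rado lemma, as $j!\,Q^{2j}\le Q^{3j}$ for $j\le Q$.
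\end{proof}

For the rest of this section, $\C$ contains an even permutation, and
\[t=1+\max\{\text{number of fixed points of }\pi:\ \pi\in\C\cap A_n\}.\]
Then $(M,\epsilon)$ clashes with itself if and only if $|M|<t$. Let $\kappa=\kappa(\C)$ be the largest cardinality of a kernel all of whose members have size $t$. Such a kernel contains no sunflower with $t^2+1$ members of one sign, since by the proof above the core would not clash with itself. Hence
\[1\le\kappa\le2t^{3t}.\]
In this section, implied constants depend only on $t$, and not on $\C$.

\begin{theorem}\label{thm:rough}
For each $t$ there is $L(t)$ such that the following holds for $n$ sufficiently large depending on $t$. Let $\C$ be $L(t)$-admissible, with $t$ as above. For every $\C$-avoiding family $\A$ there is a kernel $\K_0$, all of whose members have size $t$, such that
\[|\A\setminus\langle\K_0\rangle|\le O((n-t-1)!).\]
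The maximum size of a $\C$-avoiding family is $(\kappa/2+O(1/n))(n-t)!$.
\end{theorem}

\begin{proof}
We fix the parameters for this theorem and the next:
\[b=2t^{3t+1},\qquad j_0=60(2b+1),\qquad q=2j_0+2b+1,\qquad L(t)=30000q.\]
Apply Theorem \ref{thm:approx} and Lemma \ref{lem:reduce}. The resulting kernel $\K$ has $O(1)$ members, each of size at least $t$. Let $\K_0$ consist of those of size exactly $t$. The other members cover $O((n-t-1)!)$ permutations, and $n^{-q}n!\le(n-t-1)!$. This proves the first assertion, and the upper bound in the second.

For the lower bound, take a kernel with $\kappa$ members of size $t$. The corresponding sets $S(M,\epsilon)$ have size $(n-t)!/2$, and any two of them share at most $(n-t-1)!$ permutations.
\end{proof}

We now remove the error term altogether.

\begin{theorem}\label{thm:exact}
Under the hypotheses of Theorem \ref{thm:rough}, every $\C$-avoiding family of maximum size equals $\langle\K\rangle$ for a kernel $\K$ with the following properties. Exactly $\kappa$ members of $\K$ have size $t$. If $R$ and $D$ are the sets of rows and columns used by these members, then every member of $\K$ is contained in $R\times D$. In particular, $\K$ uses at most $t\kappa$ rows and $t\kappa$ columns.
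\end{theorem}

\begin{proof}
Let $\A$ have maximum size, and take $\K$ and $\K_0$ as in the previous proof. Since $|\A|\ge(\kappa/2-O(1/n))(n-t)!$, we have $|\K_0|=\kappa$. Let $R$ and $D$ be its sets of rows and columns, so that $|R|,|D|\le b$. Every kernel $\K'$ satisfies
\begin{equation}\label{eq:nearmax}
|\langle\K'\rangle|\le|\A|\le|\langle\K\rangle|+n^{-q}n!.
\end{equation}

\noindent\textit{Claim:} Let $\K_0\subset\K_1\subset\K$, where all members of $\K_1$ lie in $R\times D$. Let $(M,\epsilon)$ be a signed matching which clashes with no member of $\K_1$, and contains no member of $\K_1$ of sign $\epsilon$. Put $M_0=M\cap(R\times D)$. Then $\K'=\K_1\cup\{(M_0,\epsilon)\}$ is a kernel, and
\[|\langle\K'\rangle|\ge|\langle\K_1\rangle|+(n-|M_0|)!/4.\]

\noindent\textit{Proof of Claim:} By (\ref{eq:local}), $(M_0,\epsilon)$ clashes with no member of $\K_1$. If $|M_0|<t$, extend $M_0$ to size $t$ using rows outside $R$ and columns outside $D$. By (\ref{eq:local}) again, the extension can be added to $\K_0$, contradicting the definition of $\kappa$. Hence $|M_0|\ge t$, and $\K'$ is a kernel. Each of the $O(1)$ members of $\K_1$ either has the opposite sign or has a pair outside $M_0$. So each covers a proportion $O(1/n)$ of $S(M_0,\epsilon)$. This proves the claim.

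\smallskip
Suppose that some member $(M,\epsilon)$ of $\K$ does not lie in $R\times D$. Choose one of least size $k$; then $k>t$. Let $\K_1$ consist of the members of size less than $k$. By Lemma \ref{lem:reduce}(a) the claim applies, and $|M_0|\le\min(k-1,b)$. The members outside $\K_1$ cover only $O((n-k)!)$ permutations. Hence
\[|\langle\K'\rangle|\ge|\langle\K\rangle|+(n-|M_0|)!/5.\]
This contradicts (\ref{eq:nearmax}), since $q>b$. So all members of $\K$ lie in $R\times D$, and have size at most $b$.

Next, if $\tau\notin\langle\K\rangle$, then $(\tau,\sgn\tau)$ clashes with some member of $\K$. Otherwise the claim, with $\K_1=\K$ and $M=\tau$, would again contradict (\ref{eq:nearmax}).

Put $Y=\A\setminus\langle\K\rangle$ and $Z=\langle\K\rangle\setminus\A$. The maximality of $\A$ gives $|Z|\le|Y|\le n^{-q}n!$. It remains to show that $Y$ is empty, so suppose not.

Each $\tau\in Y$ clashes with some $(M,\epsilon)\in\K$. There are only $O(1)$ possibilities for $\cyc(\tau,M)$ and $\epsilon\sgn\tau$. So a single conjugacy class in $\C$ witnesses the clash for every $\tau$ in a set $Y'\subset Y$ with $|Y'|=\Omega(|Y|)$. Let $\pi$ be a uniformly random element of this class.

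Fix $\tau\in Y'$ and the corresponding $(M,\epsilon)$. The partial map $\tau^{-1}M$ involves at most $2b$ points. It extends to an element of the class: its cycles occur in the cycle-type, and its paths can all be placed on a cycle of length at least $L(t)$. Conjugating this extension by any permutation fixing the points involved gives another extension. So $\pi$ extends $\tau^{-1}M$ with probability at least $n^{-2b}$. When it does, $\tau\pi\in S(M,\epsilon)$. Also $\tau\pi\notin\A$, because $\A$ is $\C$-avoiding, so $\tau\pi\in Z$. Writing $y=|Y'|/n!$ and $z=|Z|/n!$, we obtain
\[\langle1_{Y'},T1_Z\rangle\ge n^{-2b}y.\]

For an upper bound, we use $\|g_\lambda\|\le f^\lambda\E|g|$ for the $O(1)$ partitions of level at most $j_0$, and Lemma \ref{lem:norm} with $X=\emptyset$ for the others. Since $z\le n^{-q}$ and $z=O(y)$, this gives
\[\langle1_{Y'},T1_Z\rangle\le O(n^{2j_0}yz)+n^{-j_0/60}\sqrt{yz}=O(n^{-2b-1}y).\]
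The two bounds are contradictory for large $n$. Hence $Y=Z=\emptyset$.
\end{proof}

\noindent\textit{Remark:} Some hypothesis on long cycles is needed. Let $4$ divide $n$, and let $\C$ be the class of fixed-point-free involutions, so that $t=1$. A kernel of matchings of size $1$ has at most one member of each sign. However, for any $I\subset\{2,\ldots,n\}$, the family
\[\{\sigma\in A_n:\sigma(1)=1,\ \sigma^{-1}(2)\in I\}\ \cup\ \{\tau\in A_n:\tau(1)=2,\ \tau^{-1}(1)\notin I\}\]
is $\C$-avoiding. Indeed, quotients within one part fix $1$. If $\sigma$ and $\tau$ come from the two parts and $\sigma^{-1}\tau$ is an involution, then $\sigma^{-1}(2)=\tau^{-1}(1)$, which is impossible. This family has size $(n-1)!/2$. When $|I|=n/2$ it is far from every $1$-coset, so the conclusion of Theorem \ref{thm:rough} fails.

\section{The alternating group and other applications}\label{sec:applications}

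\subsection*{When are the $t$-cosets extremal?}

\begin{corollary}\label{cor:alt}
Let $\C\subset A_n$ satisfy the hypotheses of Theorem \ref{thm:rough}. If every partition of $t$ other than $(1^t)$ is contained in the cycle-type of some element of $\C$, then the largest $\C$-avoiding subsets of $A_n$ are precisely the $t$-cosets of $A_n$, of size $(n-t)!/2$. Otherwise, there is a $\C$-avoiding subset of $A_n$ of size $(n-t)!$.
\end{corollary}

\begin{proof}
Permutations of opposite signs do not constrain one another. So a largest $\C$-avoiding subset of $A_n$ is the even part of a largest one in $S_n$, and hence of a family $\langle\K\rangle$ as in Theorem \ref{thm:exact}. Members of opposite signs never clash, so $\K$ has a member $(M,+1)$ of size $t$.

Under the stated condition, every partition of an integer at most $t$, except $(1^t)$, is contained in a cycle-type from $\C$. (Pad it with $1$'s if it has a part greater than $1$; otherwise use the definition of $t$.) Therefore every member $(M',+1)$ of $\K$ has $\cyc(M,M')=(1^t)$, which means that $M'\supset M$. So the even part of $\langle\K\rangle$ is $S(M,+1)$.

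If the condition fails for a partition $\nu$, take $M,M'\in S_t$ with $M^{-1}M'$ of cycle-type $\nu$. Then $S(M,+1)\cup S(M',+1)$ is $\C$-avoiding.
\end{proof}

In particular, take a single class of even permutations with $t-1$ fixed points, at least $\lfloor t/i\rfloor$ cycles of length $i$ for each $2\le i\le t$, and a long cycle. Forbidding this one class already forces $|\A|\le(n-t)!$ in $S_n$, by applying the corollary to each sign.

\subsection*{Tabloids}

For a partition $\lambda$ of $n$, call $\A\subset S_n$ \textit{$\lambda$-intersecting} if every quotient $\sigma^{-1}\tau$ fixes some $\lambda$-tabloid, that is, some ordered partition of $[n]$ into sets of sizes $\lambda_1,\lambda_2,\ldots$. Let $\omega(\lambda)$ be the maximum size of such a family.

\begin{corollary}\label{cor:tabloid}
Let $\mu$ be a partition of $t$, and let $n$ be sufficiently large depending on $t$. Then
\[\omega((n-t,\mu))=\omega(\mu)\,(n-t)!.\]
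The extremal families are the families $\pi(\mathcal F\times S_{n-t})\pi'$, where $\pi,\pi'\in S_n$ and $\mathcal F\subset S_t$ is a largest $\mu$-intersecting family.
\end{corollary}

\begin{proof}
These families are $(n-t,\mu)$-intersecting. Let $\C$ consist of the permutations which fix no $(n-t,\mu)$-tabloid and have a cycle of length at least $L(t)$. Let $\nu$ be a partition of an integer at most $t$. Adjoining one or two parts of length at least $L(t)$ to $\nu$ gives cycle-types of both signs. These lie in $\C$ unless $\nu$ is the cycle-type of an element of $S_t$ which fixes a $\mu$-tabloid. In that case no cycle-type containing $\nu$ lies in $\C$.

So Theorem \ref{thm:exact} applies with this $t$. Two signed matchings of size $t$ fail to clash exactly when they have the same rows and columns and their quotient fixes a $\mu$-tabloid. Hence $\kappa=2\omega(\mu)$ and $|R|=|D|=t$, and the largest $\C$-avoiding families are those described.
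\end{proof}

The cases $\mu=(1^t)$ and $\mu=(t)$ are the theorems of \cite{EFP} and \cite{E2}. In general the Young subgroup need not be extremal. For $\mu=(3,1^{t-3})$, the identity and the transpositions $(1\ i)$ form a $\mu$-intersecting family of size $t$, which exceeds $3!$ when $t\ge7$.

\subsection*{Growing $t$}

\begin{theorem}\label{thm:single}
Let $n$ be sufficiently large and $t\le n^c$. Let $\C$ be a conjugacy class of even permutations with exactly $t-1$ fixed points and a cycle of length at least $30000t$. Then the maximum size of a $\C$-avoiding family lies between $(n-t)!$ and $3(2000t)^{3t}(n-t)!$.
\end{theorem}

\begin{proof}
A $t$-coset is $\C$-avoiding. For the upper bound, apply Theorem \ref{thm:approx} and Lemma \ref{lem:reduce} with $q=t$. Every member of $\K$ has size at least $t$, and at most $Q^{3k}$ members of each sign have size $k$. Hence
\[|\A|\le n^{-t}n!+\sum_{k=t}^QQ^{3k}(n-k)!\le3Q^{3t}(n-t)!.\qedhere\]
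\end{proof}

A factor $t^{\Theta(t)}$ is necessary, since $S_t\times S_{n-t}$ avoids the class of cycle-type $(n-t+1,1^{t-1})$.

Our last application is exact. In the Cayley graph of $S_n$ generated by all transpositions, the distance between $\sigma$ and $\tau$ is $n$ minus the number of cycles of $\sigma^{-1}\tau$. The following theorem therefore determines the largest sets of diameter less than $n-t$.

\begin{theorem}\label{thm:diameter}
Let $n$ be sufficiently large and $2\le t\le n^c/2$. Let $\A\subset S_n$ be such that $\sigma^{-1}\tau$ has more than $t$ cycles for all $\sigma,\tau\in\A$.
\begin{enumerate}
\item If $n-t$ is even, then $|\A|\le(n-t)!$. Equality holds precisely for the families $S(M,+1)\cup S(M',-1)$, where $|M|=|M'|=t$ and $\cyc(M,M')$ has at least $t-1$ parts.
\item If $n-t$ is odd, then $|\A|\le(n-t+1)!/2$. Equality holds precisely for the families $S(M,\epsilon)$ with $|M|=t-1$.
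\end{enumerate}
\end{theorem}

\begin{proof}
Let $\C$ be the set of permutations with at most $t$ cycles. Each of them has a cycle of length at least $n/t$. Let $t_\epsilon$ be the largest number of cycles of an element of $\C$ with sign $\epsilon$, and put $u=t_{+1}$. In the first case $(u,t_{-1})=(t,t-1)$, and in the second case $(u,t_{-1})=(t-1,t)$. Signed matchings $(M,\epsilon)$ and $(M',\epsilon')$ of size less than $n/2$ clash exactly when $\cyc(M,M')$ has fewer than $t_{\epsilon\epsilon'}$ parts. So the families listed come from kernels, and are $\C$-avoiding.

Now let $\A$ be $\C$-avoiding and at least as large as those families. Take $\K$ from Theorem \ref{thm:approx} and Lemma \ref{lem:reduce} with $q=u+10$, so that
\begin{equation}\label{eq:tiny}
|\A\setminus\langle\K\rangle|\le n^{-10}(n-u)!.
\end{equation}

Consider the members of $\K$ of one sign. They all have size at least $u$. If one has size $u$, then all the others contain it, so it is the only one.

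Otherwise, let $M_0$ be a smallest one, of size $u+i$ with $i\ge1$. Every member of this sign forms at least $u$ cycles with $M_0$, of total length at most $u+i$. At least $u-i$ of these cycles have length $1$, so the member contains a subset of $M_0$ of size $\max(u-i,0)$. There are at most $Q^{2i}$ such subsets. By Lemma \ref{lem:reduce}(b), for each $j\ge i$ there are therefore at most $Q^{2i+3(i+j)}\le Q^{8j}$ members of this sign with size $u+j$. Together they cover at most
\[\sum_{j\ge1}Q^{8j}(n-u-j)!\le n^{-1/2}(n-u)!\]
permutations.

In the first case, our lower bound on $|\A|$ now forces $\K$ to consist of one member of size $u$ of each sign. In the second case, it forces $\K$ to have a member of size $u$. That member clashes with everything of the opposite sign, since $t_{-1}>u$, so it is the only member. In both cases $\langle\K\rangle$ is one of the families listed. Hence $|\langle\K\rangle|\le|\A|$, and by (\ref{eq:tiny}),
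\begin{equation}\label{eq:missing}
|\langle\K\rangle\setminus\A|\le n^{-10}(n-u)!.
\end{equation}

Suppose that $\tau\in\A\setminus\langle\K\rangle$, and put $\epsilon'=\sgn\tau$. There is a member $(M,\epsilon)$ of $\K$ for which $\cyc(M,\tau)$ has $p<t_{\epsilon\epsilon'}$ parts: take the member of sign $\epsilon'$ if there is one, and the unique member otherwise.

Apply Lemma \ref{lem:contract} to $M$ and the part of $\tau$ lying in the columns of $M$. For $\sigma$ uniform in $S(M,\epsilon)$, the number of cycles of $\sigma^{-1}\tau$ is $p$ plus the number of cycles of a uniformly random permutation of $n-u$ points with a prescribed sign. The latter number is at most $2$ with probability at least $1/n$. In that event $\sigma^{-1}\tau$ has at most $t_{\epsilon\epsilon'}+1$ cycles, and hence, by parity, at most $t_{\epsilon\epsilon'}$. So at least $(n-u)!/(2n)$ elements of $S(M,\epsilon)$ are missing from $\A$, contradicting (\ref{eq:missing}). Therefore $\A=\langle\K\rangle$.
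\end{proof}

\end{document}
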